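\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{mthm*}{Theorem}

\theoremstyle{definition}
\newtheorem{disc}[lem]{Remark}
\newtheorem{convention}[lem]{Convention}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
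\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\HH}{H}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{lem}

\begin{document}

\title{A characterization of the localizations of AB rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every localization of a Gorenstein local ring at a non-maximal prime ideal is also a localization of an AB ring, which can be chosen Tor-friendly and of minimal multiplicity. In particular, for every Gorenstein local ring $A$, the ring $A(t)$ is a localization of an AB ring. No hypothesis on characteristic, dimension, or excellence is needed. We also prove a version for domains, and we show that the AB property fails to localize for unique factorization domains.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative, and local rings are noetherian. A Gorenstein local ring $R$ is an \emph{AB ring}, in the terminology of Huneke and Jorgensen~\cite{HJ03}, if there is an integer $b$ such that
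$$
\Ext^{i\gg 0}_R(M,N)=0\quad\Longrightarrow\quad \Ext^{i>b}_R(M,N)=0
$$
for all finitely generated $R$-modules $M$ and $N$. A local ring is \emph{Tor-friendly}~\cite{AI22} if $\Tor_{i\gg 0}(M,N)$ vanishes only when $M$ or $N$ has finite projective dimension.
\vspace{2mm}

Two families of AB rings were identified in~\cite{HJ03}. One consists of the complete intersections. The other consists of the Gorenstein rings of \emph{minimal multiplicity}, meaning that $e(R)=\codim R+2$, where $\codim R$ is the embedding dimension minus the dimension. \c{S}ega~\cite{Se03} added the Gorenstein rings of codimension at most $4$. In the other direction, Jorgensen and \c{S}ega~\cite{JS04} found artinian Gorenstein rings that are not AB, and Kimura, Lyle, Otake, and Takahashi~\cite{KL23} found Gorenstein unique factorization domains that are not AB.
\vspace{2mm}

Huneke and Jorgensen asked whether the AB property passes to localizations. Outside the Gorenstein setting, the analogous question has a negative answer; see~\cite{NS19, KL25}. The original question was recently settled by Lyle and Nasseh~\cite{LN26}, who exhibit a one-dimensional AB ring that has a Jorgensen--\c{S}ega ring as a localization. Their ring is neither reduced nor Tor-friendly, and their proof depends on its particular equations. This leaves open which rings occur as localizations of AB rings, and whether a stronger hypothesis, such as Tor-friendliness or normality, restores a positive answer.
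\vspace{2mm}

In this work, we show that the AB property places no restriction at all on the other local rings of a Gorenstein local ring. By a \emph{proper localization} of a local ring $S$ we mean a ring isomorphic to $S_{\q}$ for a non-maximal prime ideal $\q$.

\begin{mthm*}
The proper localizations of AB rings are exactly the proper localizations of Gorenstein local rings. Each such ring $A$ is a localization of a Tor-friendly Gorenstein local ring of minimal multiplicity and of dimension $\dim A+1$.
\end{mthm*}

A more general statement is Theorem~\ref{main}. It applies to $A(t):=A[t]_{\m A[t]}$ for every Gorenstein local ring $(A,\m)$. When $A$ is artinian or essentially of finite type over a field, it applies to $A$ itself if and only if the residue field of $A$ carries a discrete valuation; see Corollary~\ref{which}. In Section~\ref{secdomain} we prove the corresponding result for domains, and we produce a Tor-friendly AB unique factorization domain with a localization that is not AB.
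\vspace{2mm}

The proof cuts down to dimension one by a regular sequence, modifies the resulting ring at its closed point, and lifts the modification back along an affine blowup. In Section~\ref{secmain} the modification uses D'Anna's duplication along a canonical ideal~\cite{DA06}. In Section~\ref{secdomain} it is an adaptation of a degeneration of finite Gorenstein algebras used by Hoyois, Jelisiejew, Nardin, and Yakerson~\cite{HJNY}. The unique factorization domain is obtained with Heitmann's method~\cite{He93}; compare~\cite{KL23}.

\section{The construction}\label{secmain}

The following lemma is how we recognize that the rings we build are AB.

\begin{lem}\label{short}
Let $(R,\m)$ be a local ring with a regular sequence $\bz=z_1,\dots,z_s$ such that $R/(\bz)$ is an artinian Gorenstein ring with Hilbert function $(1,n,1)$, where $n\geq 3$. Then $R$ is Gorenstein of minimal multiplicity and codimension $n$. Moreover, $R$ is AB and Tor-friendly.
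\end{lem}

\begin{proof}
Clearly $R$ is Gorenstein. Suppose that $\bz$ is linearly dependent modulo $\m^2$. After changing the generators of $(\bz)$ we have $z_1\in\m^2$. Then $R_1=R/(z_2,\dots,z_s)$ is Cohen-Macaulay of dimension $1$ and embedding dimension $n$, so Abhyankar's inequality gives
$$
n+2=\ell(R_1/z_1R_1)\geq 2e(R_1)\geq 2n.
$$
This contradicts $n\geq 3$. Hence $\codim R=n$, and $n+1\leq e(R)\leq \ell(R/(\bz))=n+2$. If $e(R)=n+1$, then after enlarging the residue field, the quotient of $R$ by a minimal reduction of $\m$ has Hilbert function $(1,n)$ and is not Gorenstein. Thus $e(R)=n+2$.

By~\cite[Theorem 3.6]{HJ03}, a Gorenstein local ring of minimal multiplicity and codimension at least $3$ is AB, and over it $\Ext^{i\gg0}(M,N)=0$ forces $M$ or $N$ to have finite projective dimension. So $R$ is AB. The same result and Matlis duality show that $R/(\bz)$ is Tor-friendly, and this property ascends to $R$ by~\cite[Proposition 2.3]{AI22}.
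\end{proof}

We next fix the data from which the construction starts.

\begin{convention}\label{conv}
Let $(S,\n)$ be a local ring and let $\q$ be a prime ideal such that $D:=S/\q$ has dimension $1$. Set $A:=S_{\q}$ and $d:=\dim A$, and let $K$ be the residue field of $A$. We assume that $A$ and $\widehat D\otimes_DK$ are Gorenstein. The ring $S$ need not be Cohen-Macaulay.
\end{convention}

\begin{prop}\label{model}
One can change the pair $(S,\q)$ of Convention~\ref{conv}, without changing $A$ or $D$, so that there are an $S$-regular sequence $\by=y_1,\dots,y_d$ in $\q$ and an element $\tau\in\n\setminus\q$ for which $T:=S/(\by)$ has the following properties:
\begin{enumerate}[\rm(1)]
\item $T$ has dimension $1$ and $\tau$ is a non-zero-divisor in $T$;
\item $T/\tau T$ contains a field;
\item $\widehat T[1/\tau]$ is Gorenstein.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $S$ by its image in $A$, we assume $S\subseteq A$. For a finite sequence $\mathbf a$ in $\m_A$, the subring $S[\mathbf a]$ of $A$ has the same image $D$ in $K$ as $S$ does. Thus exactly one maximal ideal of $S[\mathbf a]$ contains $\m_A\cap S[\mathbf a]$. Let $S\langle\mathbf a\rangle\subseteq A$ be the localization at this maximal ideal. The prime $\m_A\cap S\langle\mathbf a\rangle$ has residue ring $D$ and localization $A$. We may therefore replace $S$ by $S\langle\mathbf a\rangle$.

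Let $p\geq 0$ be the characteristic of $S/\n$. If $p\notin\q$, set $\tau=p$. If $p\in\q$, choose any $\tau\in\n\setminus\q$ and replace $S$ by $S\langle p/\tau\rangle$. In both cases $p\in\tau S$. This persists when $S$ is enlarged, and it gives (2).

Choose $\bx=x_1,\dots,x_d$ in $\q$ forming a system of parameters of $A$, and set $J=\bx A\cap S$. As $J$ is finitely generated, there is $v\in S\setminus\q$ with $vJ\subseteq\bx S$. Put $y_i=x_i/v\in\m_A$. Then $\by A=\bx A$ and $J\subseteq\by S[\by]$. Since $S[\by]=S+\by S[\by]$, we get
$$
\by A\cap S[\by]=J+\by S[\by]=\by S[\by].
$$
Hence $S[\by]/\by S[\by]\cong S/J$ is a local subring of $A/\by A$. After replacing $S$ by $S\langle\by\rangle$, the map $T=S/(\by)\to A/\by A$ is therefore injective. Since $\by$ is $A$-regular, the composition
$$
T[Y_1,\dots,Y_d]\twoheadrightarrow \gr_{(\by)}(S)\to\gr_{\by A}(A)=(A/\by A)[Y_1,\dots,Y_d]
$$
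is injective as well. So $\by$ is quasi-regular on $S$, and it is regular by~\cite[Theorem 16.3]{Ma}.

Because $T$ embeds in the artinian local ring $A/\by A$, the ideal $\q T$ is nilpotent and $\tau$ is a non-zero-divisor in $T$. This proves (1) and shows that $T[1/\tau]=A/\by A$. The ring $\widehat T[1/\tau]$ is flat over this artinian Gorenstein ring, with fiber $\widehat D\otimes_DK$. Now (3) follows from~\cite[Theorem 23.4]{Ma}.
\end{proof}

The next step takes place in dimension one. We write $T^r$ for the product of $r$ copies of a ring $T$, and we embed $T$ in it diagonally.

\begin{prop}\label{curve}
Let $T$ be a local ring and let $\tau\in\m_T$ satisfy {\rm(1)--(3)} of Proposition~\ref{model}. Then there is a local subring $U\subseteq T^6$ containing $\tau$ such that
\begin{enumerate}[\rm(a)]
\item $T^6$ is module-finite over $U$, and $\tau^mT^6\subseteq U$ for some $m\geq 1$;
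\item $U/\tau U$ is artinian Gorenstein with Hilbert function $(1,n,1)$ for some $n\geq 4$.
\end{enumerate}
\end{prop}

\begin{proof}
By (1) and (2), the artinian ring $T/\tau T$ has a coefficient field $k$. Set $W=T^3$ and $h=\dim_kW/\tau W$; three factors are used only to guarantee $h\geq 3$. Let $B\subseteq W$ be the preimage of the diagonal copy of $k$ in $W/\tau W$. Then $W$ is module-finite over $B$, so $B$ is noetherian by the Eakin--Nagata theorem~\cite[Theorem 3.7]{Ma}. Every maximal ideal of $W$ contains $\tau$, so $B$ is local with maximal ideal $\fb=\tau W$. It is Cohen-Macaulay of dimension $1$, and
\begin{equation}\label{eqB}
\fb^2=\tau\fb\subseteq\tau B,\qquad \ell(B/\tau B)=1+\ell_B(\tau W/\tau B)=1+\ell_B(W/B)=h.
\end{equation}

Since $B[1/\tau]=W[1/\tau]$ and $W\otimes_B\widehat B=\widehat T^3$, the total quotient ring of $\widehat B$ is $\widehat T[1/\tau]^3$, which is Gorenstein by (3). Hence the canonical module of $\widehat B$ is isomorphic to an ideal $I'$ containing a power of $\tau$; see~\cite[Proposition 3.3.18]{BH}. Multiplying by $\tau$, we arrange that $\tau^c\widehat B\subseteq I'\subseteq\tau\widehat B$ for some $c$. The ideal $I=I'\cap B$ then satisfies $I\widehat B=I'$ and $\tau^cB\subseteq I\subseteq\tau B$. In particular, $I/\tau I\cong I'/\tau I'$ is the canonical module of $B/\tau B$.

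Let $U$ be the duplication of $B$ along $I$, as in~\cite{DA06}:
$$
U:=\{(a,a+i)\mid a\in B,\ i\in I\}\subseteq W\times W=T^6.
$$
Both $U$ and $T^6$ are module-finite over the diagonal copy of $B$, and $\tau^{c+1}T^6\subseteq I\times I\subseteq U$. This gives (a). Because $I^2\subseteq\tau I$, the rule $(a,a+i)\mapsto(\bar a,\bar\imath)$ defines a ring isomorphism
$$
U/\tau U\cong (B/\tau B)\ltimes(I/\tau I).
$$
The right-hand side is the trivial extension of an artinian local ring by its canonical module, so it is a Gorenstein local ring. Since $\tau$ lies in the Jacobson radical of $U$, the ring $U$ is local. By~\eqref{eqB}, the ring $U/\tau U$ has length $2h$ and the cube of its maximal ideal is zero. As its socle is simple, its Hilbert function is $(1,2h-2,1)$.
\end{proof}

We now lift such a modification of $S/(\by)$ to a modification of $S$.

\begin{prop}\label{lift}
Let $(S,\n)$ be a local ring, $\q$ a prime ideal, $\by=y_1,\dots,y_d$ an $S$-regular sequence in $\q$, and $u\in\n\setminus\q$. Set $T=S/(\by)$. Let $U\subseteq T^r$ be a local subring such that $uT^r\subseteq U$ and $T^r$ is module-finite over $U$. Then there are a local ring $R$, an $R$-regular sequence $\bZ=Z_1,\dots,Z_d$, and a non-maximal prime $\p$ of $R$ with
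$$
R/(\bZ)\cong U\qquad\text{and}\qquad R_{\p}\cong S_{\q}.
$$
If $S$ is a domain, $r=1$, and $u$ is a non-zero-divisor in $T$, then $R$ is a domain.
\end{prop}

\begin{proof}
Let $Z_1,\dots,Z_d$ be indeterminates, and set
$$
E:=S[\bZ]/(uZ_1-y_1,\dots,uZ_d-y_d).
$$
Then $E/\bZ E=T$, $E/uE=(T/uT)[\bZ]$, and $E[1/u]=S[1/u]$.

We first check that the Koszul homology $\HH_1(\bZ;E)$ vanishes. It is a module over the local ring $E/\bZ E$, so we may localize at $(\n,\bZ)$. In $S[\bZ]_{(\n,\bZ)}$, the $2d$ elements $uZ_1-y_1,\dots,uZ_d-y_d,Z_1,\dots,Z_d$ generate the same ideal as the regular sequence $\bZ,\by$. They therefore form a regular sequence, which gives the vanishing.

Let $\Gamma=U/uT^r$, a subring of $(T/uT)^r$. Define $F\subseteq E^r$ to be the preimage of $\Gamma[\bZ]$ under the surjection
$$
E^r\to E^r/uE^r=(T/uT)^r[\bZ].
$$
The ring $F$ contains $\bZ$ and $uE^r$, and there is an exact sequence of $F$-modules
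\begin{equation}\label{eqF}
0\to F\to E^r\to (T^r/U)[\bZ]\to 0.
\end{equation}
The last term is finitely generated over the quotient $\Gamma[\bZ]$ of $F$. Thus $E^r$ is module-finite over $F$, and $F$ is noetherian by the Eakin--Nagata theorem. The sequence $\bZ$ has no positive Koszul homology on $(T^r/U)[\bZ]$. Hence~\eqref{eqF} yields $\HH_1(\bZ;F)=0$ and an exact sequence
$$
0\to F/\bZ F\to T^r\to T^r/U\to 0.
$$
So $F/\bZ F\cong U$. Let $R$ be the localization of $F$ at the preimage $\fM$ of $\m_U$. Then $R/(\bZ)\cong U$, and $\bZ$ is $R$-regular by~\cite[Theorem 16.5]{Ma}.

Let $\p_0$ be the preimage of $\q T$ under the map $F\to U\subseteq T^r\to T$ given by the first projection. It contains $\bZ$, so it lies in $\fM$, and $u\in\fM\setminus\p_0$. Since $uE^r\subseteq F$, we have
$$
F[1/u]=E[1/u]^r=S[1/u]^r.
$$
Under this identification $\p_0$ extends to $\q S[1/u]\times S[1/u]^{r-1}$. Therefore $\p=\p_0R$ is non-maximal and $R_{\p}=F_{\p_0}\cong S_{\q}$.

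Under the additional hypotheses, $\bZ,u$ is an $R$-regular sequence, so $u$ is a non-zero-divisor in $R$. Then $R$ embeds in $R[1/u]$, which is a localization of the domain $S[1/u]$.
\end{proof}

\begin{thm}\label{main}
The following conditions on a Gorenstein local ring $A$ are equivalent.
\begin{enumerate}[\rm(i)]
\item $A$ is a proper localization of a Tor-friendly Gorenstein local ring $R$ of minimal multiplicity, with $\codim R\geq 3$ and $\dim R=\dim A+1$.
\item $A$ is a proper localization of an AB ring.
\item $A$ is a proper localization of a Gorenstein local ring.
\item $A$ is a proper localization of a local ring that is either excellent or a homomorphic image of a Gorenstein local ring.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is~\cite[Theorem 3.6]{HJ03}, and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial.

Assume (iv), say $A=S_{\q}$. Localizing $S$ at a prime that has height one over $\q$, we may assume that $D=S/\q$ has dimension $1$. The formal fiber $\widehat D\otimes_DK$ is regular if $S$ is excellent. If $S$ is a quotient of a Gorenstein local ring $G$, then this formal fiber is a fiber of $G\to\widehat G$, and it is Gorenstein by~\cite[Theorem 23.4]{Ma}. So we are in the setting of Convention~\ref{conv}.

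Take $S$, $\by$, $\tau$, and $T$ as in Proposition~\ref{model}, and then $U$ and $m$ as in Proposition~\ref{curve}. Proposition~\ref{lift}, applied with $r=6$ and $u=\tau^m$, gives a local ring $R$ that has $A$ as a proper localization, together with a regular sequence $\bZ$ of length $d$ such that $R/(\bZ)\cong U$. The element $\tau$ is a non-zero-divisor in $U\subseteq T^6$. Thus $U/\tau U$ is the quotient of $R$ by a regular sequence of length $d+1$, and (i) follows from Lemma~\ref{short}.
\end{proof}

\begin{cor}\label{which}
Let $(A,\m)$ be a Gorenstein local ring with residue field $K$.
\begin{enumerate}[\rm(1)]
\item The ring $A(t)$ satisfies the conditions of Theorem~\ref{main}.
\item Suppose that $A$ is artinian or essentially of finite type over a field. Then $A$ satisfies the conditions of Theorem~\ref{main} if and only if $K$ is the field of fractions of a DVR.
\end{enumerate}
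\end{cor}

\begin{proof}
(1) The ring $A(t)$ is a proper localization of the Gorenstein ring $A[t]_{(\m,t)}$.

(2) If $A$ is a proper localization of any local ring, then $K$ is the field of fractions of a one-dimensional local domain. By the Krull--Akizuki theorem, it is the field of fractions of a DVR. Conversely, let $V$ be a DVR with field of fractions $K$. We verify condition (iv).

Suppose first that $A=C_Q$, where $C=k[c_1,\dots,c_s]$ is of finite type over a field $k$. If $Q$ is not maximal, localize $C$ at a maximal ideal containing $Q$. If $Q$ is maximal, then $K$ is finite over $k$, so $V_0=V\cap k$ is a DVR with field of fractions $k$. Rescale the $c_i$ so that their images in $K$ are integral over $V_0$. Set $C_0=V_0[c_1,\dots,c_s]$ and $Q_0=Q\cap C_0$. Then $A=(C_0)_{Q_0}$, and $C_0/Q_0$ is an integral extension of $V_0$, so it is not a field. Localizing $C_0$ at a maximal ideal containing $Q_0$ gives (iv).

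An artinian local ring containing a field is finite over a coefficient field. It remains to treat an artinian ring $A$ of characteristic $p^n$, with $p$ prime. The map $\FF_p\to V$ is regular, so by~\cite{Po86} its cotangent complex is quasi-isomorphic to $\Omega_{V/\FF_p}$. The obstruction to extending a flat lift of $V$ from $\ZZ/p^i$ to $\ZZ/p^{i+1}$ therefore lies in $\Ext^2_V(\Omega_{V/\FF_p},V)$; see~\cite[III.2.1]{Il71}. This group is zero because $V$ has global dimension $1$. Hence there is a flat $\ZZ/p^n$-algebra $V'$ with $V'/pV'=V$.

The ring $V'$ is noetherian and local because $p$ is nilpotent, and it is Gorenstein by~\cite[Theorem 23.4]{Ma}. Its localization $V'_{(p)}$ is formally smooth over $\ZZ/p^n$ by~\cite[Theorems 26.9 and 28.10]{Ma}. So the surjection $V'_{(p)}\to K$ lifts to a map $V'_{(p)}\to A$. Let $S\subseteq A$ be the subring generated by the image of $V'$ and a finite set of generators of $\m$. These generators are nilpotent, so $S$ is local, and it is a quotient of a localized polynomial ring over $V'$. For $\q=\m\cap S$ we have $S/\q=V$ and $S_{\q}=A$, which gives (iv).
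\end{proof}

\begin{disc}
The hypothesis in Theorem~\ref{main}(iv) is used only to obtain the canonical ideal in Proposition~\ref{curve}. For the rings in Corollary~\ref{which}(2), the proof above shows that an arbitrary local ring can be allowed in (iv). We do not know whether this is so for every $A$.
\end{disc}

\section{The domain case}\label{secdomain}

The ring built in the proof of Theorem~\ref{main} has several irreducible components. When $T$ is already Gorenstein, the following substitute for Proposition~\ref{curve} avoids creating new ones. It adapts the degeneration of~\cite{HJNY} to one-dimensional rings.

\begin{prop}\label{subring}
Let $T$ be a one-dimensional Gorenstein local ring, and let $\tau\in\m_T$ be a non-zero-divisor with $h:=\ell(T/\tau T)\geq 3$. Assume that $T$ contains a field, or that $\tau$ is the characteristic of the residue field. Then there is a local subring $U\subseteq T$ containing $\tau$ and $\tau^2T$ such that $T$ is module-finite over $U$, and $U/\tau U$ is artinian Gorenstein with Hilbert function $(1,h-2,1)$.
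\end{prop}

\begin{proof}
By Cohen's structure theorem, $\widehat T$ contains a complete DVR $V$ with uniformizer $\tau$ and with the same residue field $k$. Then $\widehat T$ is free of rank $h$ over $V$. Choose a basis $1,w_1,\dots,w_{h-2},s$ in which $s$ lifts a generator of the socle of $T/\tau T$, and let $\lambda\colon\widehat T\to V$ give the coefficient of $s$. Every nonzero ideal of $T/\tau T$ contains the socle, so $(a,b)\mapsto\lambda(ab)$ induces a nondegenerate $k$-bilinear form on $T/\tau T$. The orthogonal complement of $1$ is spanned by $1,w_1,\dots,w_{h-2}$, and the restriction of the form to this complement has radical $k\cdot 1$. Hence the matrix $(\lambda(w_iw_j))$ is invertible modulo $\tau$.

Consider the $V$-submodule
$$
U':=V\oplus V\tau w_1\oplus\dots\oplus V\tau w_{h-2}\oplus V\tau^2s
$$
of $\widehat T$. It contains $\tau^2\widehat T$, and it is therefore a subring. For $a\in\widehat T$ we have $\tau^2a\equiv\lambda(a)\tau^2s$ modulo $\tau U'$. So in $U'/\tau U'$ we have
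$$
(\tau w_i)(\tau w_j)=\lambda(w_iw_j)\,\tau^2s,\qquad (\tau w_i)(\tau^2s)=0,\qquad (\tau^2s)^2=0.
$$
It follows that $U'/\tau U'$ is local with Hilbert function $(1,h-2,1)$, and that its socle is spanned by $\tau^2s$.

Set $U=U'\cap T$. Since $\widehat T=T+\tau^3\widehat T$, we have $U'=U+\tau^3\widehat T$. Thus $U$ surjects onto $U'/\tau U'$ and onto $U'/\tau^2\widehat T$. The first surjection has kernel $\tau U$, because $\tau\widehat T\cap T=\tau T$ and $\tau$ is a non-zero-divisor. The second shows that $T/\tau^2T$, and hence $T$, is module-finite over $U$. So $U$ is noetherian by the Eakin--Nagata theorem, and it is local because $T$ is.
\end{proof}

\begin{thm}\label{domain}
Let $A$ be a proper localization of a Gorenstein local domain. Then $A$ is a proper localization of an AB domain $R$ with $\dim R=\dim A+1$. If $A$ is not a complete intersection, then $R$ can be chosen Tor-friendly and of minimal multiplicity.
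\end{thm}

\begin{proof}
Write $A=S_{\q}$, where $S$ is a Gorenstein local domain and $\dim S/\q=1$. We choose a system of parameters $y_1,\dots,y_d,\tau$ of $S$ with all $y_i$ in $\q$. If $S$ contains a field, any such system will do. Otherwise the residue characteristic $p$ is a nonzero element of the maximal ideal of $S$. If $p\in\q$, we take $y_1=p$. If $p\notin\q$, we take $\tau=p$ and choose $\by$ in $\q$ to be a system of parameters of $S/pS$. In every case, $T=S/(\by)$ contains a field or $\tau=p$.

If $\ell(T/\tau T)\leq 4$, then the Gorenstein ring $T/\tau T$ has embedding dimension at most $2$, so it is a complete intersection. Then $S$ and $A$ are complete intersections, and we take $R=S$. Otherwise, apply Proposition~\ref{subring}, then Proposition~\ref{lift} with $r=1$ and $u=\tau^2$, and finally Lemma~\ref{short}.
\end{proof}

\begin{disc}
The same three steps realize $A(t)$ with no increase in multiplicity. Suppose that $(A,\m)$ is Gorenstein but not a complete intersection, contains a field, and has infinite residue field. Take $S=A[t]_{(\m,t)}$ and $\tau=t$, and let $\by$ generate a minimal reduction of $\m$. Then $h=e(A)\geq 5$, and the resulting ring satisfies $R_{\p}\cong A(t)$ and $e(R)=e(A)$.
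\end{disc}

\begin{disc}\label{explicit}
For artinian algebras the construction is explicit. Let $A$ be an artinian Gorenstein local $k$-algebra with residue field $k$ and length $h\geq 5$. Let $H\subset A$ be a $k$-hyperplane that contains $1$ but not the socle. For $T=A[\![t]\!]$, Proposition~\ref{subring} gives the complete Tor-friendly AB ring
\begin{equation}\label{eqU}
U=k[\![t]\!]+tH[\![t]\!]+t^2A[\![t]\!],\qquad\text{with}\qquad U[1/t]=A\otimes_kk(\!(t)\!).
\end{equation}
One can also take $T$ to be the ring of Lyle and Nasseh~\cite[Convention 2.1]{LN26}, with $\tau=t$. Over every field, this gives a Tor-friendly AB subring of their ring with the same non-AB localization and the same multiplicity $12$. Its codimension is $10$, whereas theirs is $5$.
\end{disc}

Every proper localization of a normal local domain of dimension at most $2$ is regular, so the dimension in the next theorem is the least possible.

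\begin{thm}\label{ufd}
There is a three-dimensional local unique factorization domain $R$ that is AB and Tor-friendly, with a prime ideal $\p$ such that $R_{\p}$ is not AB.
\end{thm}

\begin{proof}
Let $A$ be the ring $A_{\alpha}$ of~\cite[Section 2]{JS04} over $\QQ$, with $\alpha=2$. It is Gorenstein of length $12$, and it is not AB by~\cite[Remark 3.4]{JS04}. Let $U$ be as in~\eqref{eqU} and set $G=U[\![z_1,z_2]\!]$. Then $(G,\fM)$ is a complete Gorenstein local ring of dimension $3$ with residue field $\QQ$.

Since $G$ is Cohen-Macaulay with countable residue field, the \emph{N-subrings} of $G$ in the sense of Heitmann~\cite{He93} are the countable quasi-local unique factorization domains $(N,\fM\cap N)$ in $G$ such that $\hgt(P\cap N)\leq\hgt P$ for every prime $P$ of $G$ of height at most $1$. For example, $\QQ$ is an N-subring. We use two facts from~\cite{He93}.
\begin{enumerate}
\item[(H1)] Let $\mathcal C$ be a countable set of non-maximal primes of $G$, and let $\mathcal D$ be a countable subset of $G$. An ideal contained in no member of $\mathcal C$ is not covered by the cosets $b+P$ with $b\in\mathcal D$ and $P\in\mathcal C$.
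\item[(H2)] Every N-subring is contained in a local unique factorization domain $R\subseteq G$ with $\widehat R=G$.
\end{enumerate}
Here (H1) is~\cite[Lemma 2]{He93}. Statement (H2) is the construction proving~\cite[Theorem 8]{He93}, which requires $G$ to have depth at least $2$ and requires of its initial subring only that it be an N-subring. The following claim is standard in this circle of ideas; compare~\cite{Lo97}.
\vspace{2mm}

\noindent\textbf{Claim}: Let $L=\fM\cdot(z_1,z_2)$. For every N-subring $N$ and every $c\in G$, some N-subring contains $N$ and an element of $c+L$.
\vspace{2mm}

\noindent Let $\mathcal C$ consist of the minimal primes of $G$ and the height one primes that meet $N\setminus\{0\}$. This set is countable, since the nonzero elements of $N$ are non-zero-divisors in $G$. No member of $\mathcal C$ contains $L$, which has height $2$. For each $P\in\mathcal C$, only countably many elements of $G/P$ are algebraic over $N/(P\cap N)$. By (H1), there is $x\in c+L$ whose image in $G/P$ is transcendental over $N/(P\cap N)$ for all $P\in\mathcal C$. Then $N[x]$ is a polynomial ring over $N$, and $P\cap N[x]=(P\cap N)[x]$ has height at most $\hgt P$ for $P\in\mathcal C$. Any other height one prime $P$ satisfies $P\cap N=0$, so $\hgt(P\cap N[x])\leq 1$. Hence the localization of $N[x]$ at $\fM\cap N[x]$ is an N-subring, and the claim follows.

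Let $a_1,\dots,a_{12}$ be a basis of $A$. Starting from $\QQ$, apply the claim in turn to
$$
z_1,\ z_2,\ t,\ t^2a_1,\ \dots,\ t^2a_{12},
$$
and then apply (H2). We obtain a local unique factorization domain $R$ with $\widehat R=G$ that contains an element congruent modulo $L$ to each of these. Call the first three $z_1',z_2',t'$. By Nakayama's lemma, $(z_1',z_2')G=(z_1,z_2)G$. So $z_1',z_2',t'$ is an $R$-regular sequence with quotient $U/tU$, and $R$ is AB and Tor-friendly by Lemma~\ref{short}.

The ring $\overline R=R/(z_1',z_2')$ has completion $U$. As a subring of $U$, it contains $\QQ$, $t$, and all $t^2a_i$. We therefore have inclusions
$$
A\subseteq\overline R[1/t]\subseteq U[1/t]=A\otimes_{\QQ}\QQ(\!(t)\!).
$$
The second inclusion is faithfully flat. Hence $\overline R[1/t]$ has a unique prime ideal, and it equals $R_{\p}/(z_1',z_2')$ for a prime $\p$ of $R$. The composite inclusion is flat, so $A\to\overline R[1/t]$ is a flat local homomorphism. The AB property descends along such maps, by flat base change for $\Ext$. Thus $\overline R[1/t]$ is not AB. Since the quotient of an AB ring by a regular sequence is AB~\cite[Proposition 3.3 (1)]{HJ03}, the ring $R_{\p}$ is not AB.
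\end{proof}

\begin{disc}
The ring in Theorem~\ref{ufd} has a non-reduced completion, so it is not excellent. The methods of this paper do not produce an excellent normal example.
\end{disc}

Our last result shows that the failure of localization extends well beyond the AB property.

\begin{cor}
Let $\mathbf P$ be a property of Gorenstein local rings that holds for those of minimal multiplicity and codimension at least $3$, and that descends from $A(t)$ to $A$. If $\mathbf P$ is preserved by localization, then every Gorenstein local ring has $\mathbf P$. In particular, among Gorenstein local rings, neither symmetry in the eventual vanishing of $\Ext$ nor rationality of the Poincar\'e series of the residue field is preserved by localization.
\end{cor}

\begin{proof}
The first assertion follows from Corollary~\ref{which}(1). The two named properties descend from $A(t)$ to $A$ by flat base change. They hold in minimal multiplicity by~\cite[Theorems 3.6 and 4.1]{HJ03} and~\cite{Sa80}, respectively. They fail for some Gorenstein local rings by~\cite{JS05} and~\cite{Bo83}, respectively.
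\end{proof}

\begin{thebibliography}{99}

\bibitem{AI22}
L.~L. Avramov, S.~B. Iyengar, S.~Nasseh, and K.~Sather-Wagstaff, \emph{Persistence of homology over commutative noetherian rings}, J. Algebra, \textbf{610} (2022), 463--490.

\bibitem{Bo83}
R.~B{\o}gvad, \emph{Gorenstein rings with transcendental Poincar\'e-series}, Math. Scand., \textbf{53} (1983), 5--15.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge Stud. Adv. Math., \textbf{39}, Cambridge University Press, 1993.

\bibitem{DA06}
M.~D'Anna, \emph{A construction of Gorenstein rings}, J. Algebra, \textbf{306} (2006), 507--519.

\bibitem{He93}
R.~C. Heitmann, \emph{Characterization of completions of unique factorization domains}, Trans. Amer. Math. Soc., \textbf{337} (1993), 379--387.

\bibitem{HJNY}
M.~Hoyois, J.~Jelisiejew, D.~Nardin, and M.~Yakerson, \emph{Hermitian K-theory via oriented Gorenstein algebras}, \texttt{arXiv:2103.15474}.

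\bibitem{HJ03}
C.~Huneke and D.~A. Jorgensen, \emph{Symmetry in the vanishing of Ext over Gorenstein rings}, Math. Scand., \textbf{93} (2003), 161--184.

\bibitem{Il71}
L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math., \textbf{239}, Springer, 1971.

\bibitem{JS04}
D.~A. Jorgensen and L.~M. \c{S}ega, \emph{Nonvanishing cohomology and classes of Gorenstein rings}, Adv. Math., \textbf{188} (2004), 470--490.

\bibitem{JS05}
D.~A. Jorgensen and L.~M. \c{S}ega, \emph{Asymmetric complete resolutions and vanishing of Ext over Gorenstein rings}, Int. Math. Res. Not., (2005), no.~56, 3459--3477.

\bibitem{KL23}
K.~Kimura, J.~Lyle, Y.~Otake, and R.~Takahashi, \emph{On the vanishing of Ext modules over a local unique factorization domain with an isolated singularity}, preprint 2023, \texttt{arXiv:2310.16599}.

\bibitem{KL25}
K.~Kimura, J.~Lyle, and A.~J. Soto Levins, \emph{On the depth of tensor products over Cohen-Macaulay rings}, preprint 2025, \texttt{arXiv:2505.00441}.

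\bibitem{Lo97}
S.~Loepp, \emph{Constructing local generic formal fibers}, J. Algebra, \textbf{187} (1997), 16--38.

\bibitem{LN26}
J.~Lyle and S.~Nasseh, \emph{A counterexample to the localization problem for AB rings}, preprint 2026, \texttt{arXiv:2609.00754}.

\bibitem{Ma}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math., \textbf{8}, Cambridge University Press, 1986.

\bibitem{NS19}
S.~Nasseh, S.~Sather-Wagstaff, R.~Takahashi, and K.~VandeBogert, \emph{Applications and homological properties of local rings with decomposable maximal ideals}, J. Pure Appl. Algebra, \textbf{223} (2019), 1272--1287.

\bibitem{Po86}
D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J., \textbf{104} (1986), 85--115.

\bibitem{Sa80}
J.~D. Sally, \emph{The Poincar\'e series of stretched Cohen-Macaulay rings}, Canad. J. Math., \textbf{32} (1980), 1261--1265.

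\bibitem{Se03}
L.~M. \c{S}ega, \emph{Vanishing of cohomology over Gorenstein rings of small codimension}, Proc. Amer. Math. Soc., \textbf{131} (2003), 2313--2323.

\end{thebibliography}

\end{document}
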